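\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand\RR{\mathbb{R}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Isom}{Isom}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}

\title{On the centre problem for cube complexes and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a finite-dimensional CAT(1) space of diameter less than $\pi$. The centre problem asks whether the isometry group of $C$ has a fixed point. For convex subsets of spherical buildings this is a case of the strong form of Tits' Centre Conjecture, and a theorem of Balser and Lytchak gives a positive answer whenever $C$ has radius at most $\pi/2$. In this paper we solve the problem, in every dimension and with no condition on the radius, for closed convex subsets of the Tits boundary of a finite-dimensional CAT(0) cube complex or of the Davis complex of a Coxeter group. We do the same for CAT(1) complexes with finitely many shapes whose edges have length at least $\pi/2$. These results follow from a single criterion, which uses positive parts of linear functions in place of a circumcentre.
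\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $C$ be a non-empty complete CAT(1) space. A \emph{centre} of $C$ is a point fixed by the whole isometry group $\Isom(C)$. The strong form of Tits' Centre Conjecture predicts that a closed convex subset of a spherical building is either a subbuilding or has a centre. It is closely related to the existence of optimal destabilizing cocharacters in invariant theory \cite{kempf}, \cite{BMR}, and it also arises in the work of Kleiner and Leeb on invariant convex sets in symmetric spaces \cite{KL}. For convex subcomplexes of thick buildings and groups of building automorphisms, the conjecture was proved by M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LR}, and Ramos-Cuevas \cite{RC}. Balser and Lytchak proved it for convex subsets of dimension at most two \cite[Thm.~1.1]{BL}.

Outside the setting of buildings, the standard source of centres is the following result \cite[Prop.~1.4]{BL}, whose compact case is due to Fujiwara, Nagano and Shioya \cite{FNS}. Here the \emph{radius} of $C$ is $\inf_{x\in C}\sup_{y\in C}d(x,y)$; our other conventions are collected in Section~\ref{sec:prelim}.

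\begin{thm}
\label{thm:BL}
A finite-dimensional CAT(1) space of radius at most $\pi/2$ has a centre.
\end{thm}

Theorem~\ref{thm:BL} is the usual way of producing canonical points at infinity in a CAT(0) space, see \cite{FNS}, \cite{CL}. For instance, it applies to the convex sets in the Tits boundary of a cube complex which Fern\'os, Futer and Hagen attach to classes in the Roller boundary \cite{FFH}. Its proof relies on the convexity of balls, which fails beyond radius $\pi/2$. On the other hand, geodesics are unique, and $C$ is contractible, as long as the \emph{diameter} of $C$ is less than $\pi$. This leads to the following metric version of the conjecture.

\begin{prob}
\label{prob:centre}
Does every finite-dimensional CAT(1) space of diameter less than $\pi$ have a centre?
\end{prob}

The Tits boundary $\partial X$ of a CAT(0) space $X$ is a CAT(1) space. When $X$ is a symmetric space or a Euclidean building, $\partial X$ is a spherical building, and Problem~\ref{prob:centre} for its closed convex subsets is a case of the strong Centre Conjecture. Our main result solves the corresponding problem for two other basic classes of CAT(0) spaces, and for a class of complexes which contains their vertex links.

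\begin{thm}
\label{thm:main}
Let $Z$ be one of the following:
\begin{enumerate}
\item the Tits boundary of a finite-dimensional CAT(0) cube complex; \label{main-i}
\item the Tits boundary of the Davis complex of a Coxeter system of finite rank; \label{main-ii}
\item a CAT(1) piecewise spherical simplicial complex with finitely many shapes, all of whose edges have length at least $\pi/2$. \label{main-iii}
\end{enumerate}
Then every non-empty closed convex subset $C$ of $Z$ of diameter less than $\pi$ has a centre.
\end{thm}

\begin{rems} \leavevmode
\begin{enumerate}
\item The set $C$ need not be compact or polyhedral, and its isometries need not extend to $Z$. The complexes in \ref{main-i} and \ref{main-iii} need not be locally finite.
\item The bound on the diameter is sharp, and a finiteness assumption on the dimension is necessary (Example~\ref{ex:sharp}). The radius of $C$ can be arbitrarily close to $3\pi/4$ (Appendix~\ref{sec:appendix}), so Theorem~\ref{thm:BL} does not cover these sets.
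\item Class \ref{main-iii} contains the finite-dimensional flag complexes with their all-right metrics and the nerves of Coxeter systems of finite rank; these are CAT(1) by theorems of Gromov and Moussong, see \cite{davis}.
\item We do not solve Problem~\ref{prob:centre} for all CAT(1) spaces. In particular, we do not prove the strong Centre Conjecture for general spherical buildings.
\end{enumerate}
\end{rems}

Apart from finite dimension, the proof uses just one property of the spaces in Theorem~\ref{thm:main}. A \emph{ramp} on a CAT(1) space is a non-zero, bounded, lower semicontinuous function whose restriction to each geodesic of length less than $\pi$ has the form
\[
s\longmapsto \max\{0,\ a\cos s+b\sin s\},
\]
where $s$ denotes arc length. Its \emph{support} is the open set on which it is positive. We show that each of the spaces $Z$ above is covered by supports of ramps (Lemma~\ref{lem:cover}). Thus Theorem~\ref{thm:main} follows from a general criterion.

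\begin{thm}
\label{thm:ramps}
Let $C$ be a finite-dimensional CAT(1) space of diameter less than $\pi$. If $C$ is covered by supports of ramps, then $C$ has a centre.
\end{thm}

We record two consequences. The first concerns fixed points at infinity. In it, convexity and isometries refer to the CAT(0) metric, and neither is required to respect the cell structure.

\begin{cor}
\label{cor:infinity}
Let $X$ be a finite-dimensional CAT(0) cube complex or the Davis complex of a Coxeter system of finite rank. Let $Y$ be a closed convex subset of $X$ and let $\Gamma$ be a group of isometries of $Y$. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ fixes a point of $\partial Y$.
\item $\Gamma$ stabilizes a non-empty convex subset of $\partial Y$ of diameter less than $\pi$.
\end{enumerate}
\end{cor}

The second extends a familiar fact about pointed cones in Euclidean space. The \emph{orthant space} of a flag complex is the Euclidean cone over that complex with its all-right metric. The spaces of phylogenetic trees from \cite{BHV} are examples.

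\begin{cor}
\label{cor:orthant}
Let $K\neq\{0\}$ be a closed convex cone in the orthant space of a finite flag complex. If $K$ contains no geodesic line, then some ray of $K$ issuing from $0$ is fixed by all isometries of $K$ which fix $0$.
\end{cor}

Like Balser and Lytchak \cite[\S 4]{BL}, we pass to a minimal invariant convex subset and try to make it smaller. They cut off a neighbourhood of a point, whereas we cut throughout the support of a ramp. For this we use the inner points of Lytchak and Schroeder \cite{LS}; their result on affine functions and minimal actions on CAT(0) spaces \cite[Cor.~4.8]{LS} is a precursor of our Lemma~\ref{lem:key}. Minimal subsets exist because of an intersection property (Lemma~\ref{lem:filtering}) which is a counterpart of the results of Caprace and Lytchak on filtering families \cite{CL}.

Section~\ref{sec:prelim} contains the construction of ramps and the consequences of finite dimension that we need. Theorems~\ref{thm:main} and \ref{thm:ramps} are proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:special}. Appendix~\ref{sec:appendix} works out a family of examples of radius greater than $\pi/2$.

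\section{Preliminaries}
\label{sec:prelim}

Our general reference is \cite{BH}. All CAT(0) and CAT(1) spaces are non-empty and complete, and we allow the metric $d$ of a CAT(1) space to take the value $\infty$. A subset of a CAT(1) space is \emph{convex} if it contains the geodesic $[x,y]$ between any two of its points with $d(x,y)<\pi$. Such geodesics are unique and depend continuously on their endpoints, and a local geodesic of length at most $\pi$ is a geodesic \cite[II.1.4]{BH}.

\emph{Dimension} means Kleiner's geometric dimension, which equals the supremum of the topological dimensions of the compact subsets \cite{kleiner}. The Tits boundary of a finite-dimensional CAT(0) space is a finite-dimensional CAT(1) space, by \cite[II.9.20]{BH} and \cite[Prop.~2.1]{CL}. So all the spaces in Theorem~\ref{thm:main} are finite-dimensional.

Let $Z$ be a CAT(1) space. Its Euclidean cone $K(Z)$ is CAT(0). We write $\rho$ for the metric of $K(Z)$ and $0$ for its apex, set $|x|=\rho(0,x)$, and identify $Z$ with the set of unit vectors. For $x,y\in K(Z)$, let $x+y$ be twice the midpoint of $x$ and $y$, and put
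\[
\ip{x}{y}=\tfrac12\left(|x|^2+|y|^2-\rho(x,y)^2\right).
\]
The operation $+$ is continuous, but in general it is not associative. If $x,y\in Z$ and $d(x,y)<\pi$, then the cone $S(x,y)$ over $[x,y]$ is a convex subset of $K(Z)$, isometric to a sector of angle $d(x,y)$ in $\RR^2$. We call it a \emph{sector}, allowing the case of a ray. On a sector, $+$ and $\ip{\cdot}{\cdot}$ have their usual meaning. If $Z$ has diameter less than $\pi$, then any two points of $K(Z)$ lie in a common sector, and so $x+y=0$ only when $x=y=0$.

A function on a subset of $Z$ is tacitly extended to the cone over that subset by $f(sx)=sf(x)$ for $s\ge0$. A function on a convex subset $A$ of $Z$ is called \emph{concave} if this extension is concave on each sector $S(x,y)$ with $x,y\in A$. For $p\in Z$, the function $-\ip{\cdot}{p}$ is the Busemann function of the ray through $p$. Hence $\ip{\cdot}{p}$ is $1$-Lipschitz and is concave along every geodesic of $K(Z)$ \cite[II.8.22]{BH}. We write $f^+=\max\{f,0\}$. In this language the definition from the introduction reads as follows.

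\begin{defn}
A \emph{ramp} on $Z$ is a non-zero, bounded, lower semicontinuous function $t\colon Z\to[0,\infty)$ such that on each sector we have $t=\ell^+$ for some linear function $\ell$. Its \emph{support} is $\Omega_t=\{x\in Z\mid t(x)>0\}$.
\end{defn}

Note that $\Omega_t$ is open and convex, that its complement is closed and convex, and that $t$ is linear on each sector spanned by points of $\Omega_t$. The restriction of $t$ to a closed convex subset meeting $\Omega_t$ is again a ramp.

We call a real function $f$ on a CAT(0) space \emph{monotone} if $f(w)$ lies between $f(u)$ and $f(v)$ whenever $w$ lies on the geodesic from $u$ to $v$. Equivalently, all sublevel sets and all superlevel sets of $f$ are convex.

\begin{lem}
\label{lem:gauge}
Let $Z$ be a CAT(1) space and let $\xi\in Z$. Suppose that there is a continuous monotone function $F$ on $K(Z)$ with $F(0)=0<F(\xi)$. Then $\xi$ lies in the support of a ramp on $Z$.
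\end{lem}

\begin{proof}
Rescale $F$ so that $F(\xi)>1$. The set $B=\{F\le1\}$ is a closed convex neighbourhood of $0$ with convex complement. Define
\[
t(z)=\inf\{s>0\mid z/s\in B\}.
\]
For $s>0$ we have $t(z)\le s$ if and only if $z/s\in B$. It follows that $t$ is homogeneous, lower semicontinuous and bounded on $Z$, and that $t(\xi)>1$.

Let $S$ be a sector. If $S\subseteq B$ then $t=0$ on $S$. Otherwise $S\cap B$ and $S\setminus B$ are disjoint non-empty convex subsets of the linear span of $S$. So there are a non-zero linear function $\ell$ and a number $b\geq 0$ such that $\ell\le b$ on $S\cap B$ and $\ell\ge b$ on $S\setminus B$. The latter set has interior points, so $\ell$ is positive somewhere on $S$. Since $S\cap B$ is a neighbourhood of $0$ in $S$, this forces $b>0$, and we may take $b=1$. Now for $z\in S$ and $s>0$, the inequality $\ell(z)>s$ implies $t(z)>s$, and $\ell(z)<s$ implies $t(z)\le s$. Thus $t=\ell^+$ on $S$.
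\end{proof}

In cube complexes and Davis complexes, monotone functions come from chains of walls.

\begin{lem}
\label{lem:walls}
Let $X$ be a finite-dimensional CAT(0) cube complex or the Davis complex of a Coxeter system of finite rank. There is a constant $L\ge1$ such that for all $x,y\in X$ there is a monotone function $f$ on $X$ with
\[
f(y)-f(x)\ge d(x,y)/L-L
\quad\text{and}\quad
|f(u)-f(v)|\le L\,d(u,v)+L \ \text{ for all } u,v\in X.
\]
\end{lem}

\begin{proof}
By a wall we mean a hyperplane in the first case, and the fixed set of a reflection in the second. We use the following standard facts, see \cite{sageev}, \cite{davis} and \cite[\S 2.3]{caprace}. A wall contains no vertex, and it cuts $X$ into two open half-spaces, each of which is convex with convex complement. The number of walls separating two vertices is their distance in the $1$-skeleton, and the inclusion of the $1$-skeleton in $X$ is a quasi-isometry. The diameter of a cell, and the number of walls meeting it, are uniformly bounded. Finally, there is a bound $n$ on the size of a family of pairwise intersecting walls. For a cube complex this is its dimension, and for a Davis complex it is a result of Niblo and Reeves \cite{NR}.

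Choose vertices $x'$ and $y'$ of cells containing $x$ and $y$, and let $\mathcal H$ be the set of open half-spaces which contain $y'$ but not $x'$. Two members of $\mathcal H$ with disjoint walls are nested. So, by Dilworth's theorem, $\mathcal H$ contains a chain $H_1\supset\dots\supset H_k$ with $k\ge|\mathcal H|/n$. Let $f(u)$ be the number of $j$ such that $u\in H_j$. The non-trivial superlevel and sublevel sets of $f$ are the $H_j$ and their complements, so $f$ is monotone. The oscillation of $f$ on a cell is uniformly bounded, its values at adjacent vertices differ by at most $1$, and $f(y')-f(x')=k$. Both inequalities follow.
\end{proof}

\begin{lem}
\label{lem:cover}
Each of the spaces $Z$ in Theorem~\ref{thm:main} is covered by supports of ramps.
\end{lem}

\begin{proof}
Fix $\xi\in Z$. It suffices to construct a function $F$ as in Lemma~\ref{lem:gauge}.

Suppose first that $Z=\partial X$, with $X$ as in Lemma~\ref{lem:walls}. Fix $o\in X$. For $z=r\eta\in K(Z)$ with $\eta\in Z$, and for a positive integer $i$, let $z_i$ be the point at distance $ri$ from $o$ on the ray from $o$ to $\eta$. By \cite[II.9.8]{BH}, we have $d(z_i,z_i')/i\to\rho(z,z')$ for all $z,z'\in K(Z)$. In particular, if $w$ lies on the geodesic from $z$ to $z'$, then
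\[
d(z_i,w_i)+d(w_i,z_i')=d(z_i,z_i')+o(i),
\]
and triangle comparison shows that $w_i$ lies within distance $o(i)$ of $[z_i,z_i']$. Let $f_i$ be the function given by Lemma~\ref{lem:walls} for the pair $(o,\xi_i)$, normalized so that $f_i(o)=0$. For a non-principal ultrafilter $\omega$ on $\mathbb N$, put
\[
F(z)=\lim\nolimits_\omega f_i(z_i)/i .
\]
Then $F$ is $L$-Lipschitz and monotone, $F(0)=0$ and $F(\xi)\ge1/L$.

Now let $Z$ be as in Theorem~\ref{thm:main}\ref{main-iii}. The cone over a simplex of $Z$ is a Euclidean simplicial cone; write $x\cdot y$ for its inner product. By hypothesis $u\cdot v\le0$ for distinct vertices $u,v$ of a simplex. For a vertex $v$, define $F_v(x)=(x\cdot v)^+$ on the simplices containing $v$, and $F_v=0$ on all other simplices. This is consistent, because $x\cdot v\le0$ on each face opposite $v$. Writing $\xi=\sum c_vv$ in a simplex, with all $c_v\geq 0$, we get $1=\sum c_v(\xi\cdot v)$. So we can choose $v$ with $F_v(\xi)>0$; put $F=F_v$.

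The function $r=\arccos F\colon Z\to[0,\pi/2]$ vanishes at $v$ and is $1$-Lipschitz on each simplex, so $r\le d(v,\cdot)$. If $r(x)<\pi/2$, then $r(x)$ is the length of a path from $v$ to $x$. Hence $r=\min\{d(v,\cdot),\pi/2\}$, that is, $F=\ip{\cdot}{v}^+$. Therefore $F$ is continuous and its superlevel sets in $K(Z)$ are convex.

Let $x\in K(Z)$ with $F(x)>0$, and let $\tau$ be the smallest simplex whose cone contains $x$. Then $v$ is a vertex of $\tau$. Near $x$, the space $K(Z)$ is the metric product of the linear span of $\tau$ and the cone over the link of $\tau$, and $F$ is a linear function of the first factor. So along any geodesic $F$ is continuous, non-negative, and locally affine where it is positive. Such a function is convex. Hence the sublevel sets of $F$ are convex too, and $F$ is monotone.
\end{proof}

Finite dimension enters the proof of Theorem~\ref{thm:ramps} only through the next two lemmas.

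\begin{lem}
\label{lem:inner}
Let $C$ be a finite-dimensional CAT(1) space of diameter less than $\pi$. There are $x\in C$ and $\delta\in(0,1)$ such that for all $g\in\Isom(C)$ and all $y\in C$ we have $gx=\delta y+w$ for some $w\in K(C)$.
\end{lem}

\begin{proof}
A finite-dimensional CAT(0) space has a dense set of points $x$ with the following property: there is $\varepsilon>0$ such that every geodesic ending at $x$ can be prolonged beyond $x$ by the length $\varepsilon$. This is \cite[Thm.~1.5]{LS}; see also \cite[\S 2.2]{CL}. Apply it to $K(C)$. After rescaling we may assume that $x\in C$ and $\varepsilon\le1$. Put $\delta=\varepsilon/3$.

It is enough to treat $g=1$, and the case $y=x$ is clear. If $y\neq x$, prolong the geodesic of $K(C)$ from $y$ to $x$ to a point $y'$ with $\rho(x,y')=\varepsilon$. In a sector containing $y$ and $y'$ we have $x=\lambda y+(1-\lambda)y'$, where $\lambda=\varepsilon/(\varepsilon+\rho(x,y))\ge\delta$. Take $w=(\lambda-\delta)y+(1-\lambda)y'$.
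\end{proof}

A family of sets is \emph{filtering} if the intersection of any two of its members contains a third. We need Helly's theorem in the form given by Ivanov \cite[Thm.~1.1]{ivanov}. Consider a geodesic space in which geodesics are unique and depend continuously on their endpoints, and in which compact sets have topological dimension at most $n$. Then finitely many convex subsets have a common point provided that any $n+1$ or fewer of them do.

\begin{lem}
\label{lem:filtering}
Let $C$ be a finite-dimensional CAT(1) space of diameter less than $\pi$. Then every filtering family $(C_i)_{i\in I}$ of non-empty closed convex subsets of $C$ has a common point.
\end{lem}

\begin{proof}
Let $n=\dim C$ and $m=n+2$. Choose an ultrafilter on $I$ which contains the set $\{i\mid C_i\subseteq C_j\}$ for each $j\in I$; all limits below are taken along it. For maps $f,g\colon I^m\to C$ put
\[
d(f,g)=\lim_{i_1}\cdots\lim_{i_m}\ d\big(f(i_1,\dots,i_m),\,g(i_1,\dots,i_m)\big),
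\]
and let $\widehat C$ be the completion of the associated metric space. This is an ultrapower of $C$, so it is a CAT(1) space of the same diameter, and geodesics between maps can be formed pointwise. We identify $C$ with the set of constant maps. Each finite subset of $\widehat C$ embeds in $C$ with arbitrarily small additive error. Hence each compact subset of $\widehat C$ embeds isometrically in an ultrapower of $C$ over $\mathbb N$, and the latter has dimension at most $n$ by \cite[Lem.~11.1]{lytchak}. So Helly's theorem applies to $\widehat C$.

Let $\widehat C_j$ be the closure of the set of maps with values in $C_j$, and let $A=\bigcap_j\widehat C_j$. For $1\le k\le m$, let $B_k$ be the closure of the set of maps which do not depend on $i_k$. All these sets are convex. Pick $x_i\in C_i$ for each $i$. The map $(i_1,\dots,i_m)\mapsto x_{i_k}$ defines a point of $A$ which lies in $B_l$ for every $l\ne k$. Thus any $n+1$ of the sets $A\cap B_k$ meet, and there is a point $f\in A\cap B_1\cap\dots\cap B_m$.

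Let $E_k$ be the closure of the set of maps which depend only on $i_1,\dots,i_k$, so that $E_m=\widehat C$ and $E_0=C$. We claim that $E_k\cap B_k\subseteq E_{k-1}$. Let $\eta>0$. A point of $E_k\cap B_k$ lies within $\eta$ of a map $g(a,j)$ and of a map $h(a,b)$, where $a=(i_1,\dots,i_{k-1})$, $j=i_k$ and $b=(i_{k+1},\dots,i_m)$. Put
\[
u(a,j)=\lim_b d\big(g(a,j),h(a,b)\big),\qquad u(a)=\lim_j u(a,j),
\]
so that $\lim_a u(a)=d(g,h)\le2\eta$. For each $a$ choose $j(a)$ with $u(a,j(a))\le u(a)+\eta$, and set $g'(a)=g(a,j(a))$. The triangle inequality gives $d(g(a,j),g'(a))\le u(a,j)+u(a,j(a))$, whence $d(g,g')\le5\eta$. Since $g'\in E_{k-1}$ and $\eta$ is arbitrary, the claim follows.

Applying the claim for $k=m,\dots,1$, we find that $f$ is a point of $C$. As $f\in\widehat C_j$, its distance from the closed set $C_j$ is zero, for every $j$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ramps}}
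\label{sec:proof}

Call a CAT(1) space $M$ \emph{minimal} if it has no non-empty proper closed convex subset which is invariant under $\Isom(M)$. Both theorems will be deduced from the following statement.

\begin{prop}
\label{prop:minimal}
Let $M$ be a minimal finite-dimensional CAT(1) space of diameter less than $\pi$. If $M$ admits a ramp, then $M$ is a point.
\end{prop}

In the next three lemmas, $M$ is a minimal finite-dimensional CAT(1) space of diameter less than $\pi$. The first is the heart of the argument.

\begin{lem}
\label{lem:key}
Let $t$ be a ramp on $M$ and let $\varphi\colon\Omega_t\to[0,\infty)$ be continuous and concave. Then $\varphi$ is a constant multiple of $t$ on $\Omega_t$.
\end{lem}

\begin{proof}
We may assume that $t\le1$ on $M$. Let $\alpha\ge0$ be the infimum of $\varphi/t$ on $\Omega_t$. Define $\psi=\varphi-\alpha t$ on $\Omega_t$ and $\psi=0$ elsewhere. Then $\psi\ge0$, and $\psi$ is concave on $\Omega_t$.

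Let $S$ be a sector on which $t=\ell^+$, and put $S_+=\{z\in S\mid\ell(z)\ge0\}$. We first observe that
\begin{equation}
\label{eq:super}
\psi(u+v)\ge\psi(u)+\psi(v)\qquad\text{for all }u,v\in S_+.
\end{equation}
This is clear if $\ell(u)$ and $\ell(v)$ are both positive or both zero. If $\ell(u)=0<\ell(v)$, then for $0<s<1$ we have $\psi(u+v)\ge\psi(u+sv)+(1-s)\psi(v)\ge(1-s)\psi(v)$, and we let $s\to0$.

Suppose that $\psi(y)>0$ for some $y\in\Omega_t$. Let $x$ and $\delta$ be as in Lemma~\ref{lem:inner}, put $\varepsilon=\delta\psi(y)$, and define
\[
A=\{z\in M\mid\psi(z)\ge\varepsilon t(z)\}.
\]
The complement of $A$ is $\{z\in\Omega_t\mid\varphi(z)<(\alpha+\varepsilon)t(z)\}$. This is open because $t$ is lower semicontinuous, and it is non-empty by the choice of $\alpha$. So $A$ is a proper closed subset of $M$.

To see that $A$ is convex, let $z_1,z_2\in A$, let $S=S(z_1,z_2)$, and let $z\in[z_1,z_2]$ with $t(z)>0$. Then $z$ lies in the subsector $S_+$. Each bounding ray of $S_+$ either passes through one of the $z_i$ or lies in the kernel of $\ell$, so $\psi\ge\varepsilon t$ on these rays. Since $t$ is linear on $S_+$, \eqref{eq:super} gives $z\in A$.

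Next we show that $A$ contains $x'=gx$ for every $g\in\Isom(M)$. We may assume that $t(x')>0$. Write $x'=\delta y+w$, and let $S$ be a sector containing $y$ and $w$, with $t=\ell^+$ on $S$. If $\ell(w)\ge0$, then \eqref{eq:super} gives
\[
\psi(x')\ge\delta\psi(y)=\varepsilon\ge\varepsilon t(x').
\]
If $\ell(w)<0$, then $\lambda=t(x')/t(y)$ is less than $\delta$. So $x'=\lambda y+w'$, where $w'=w+(\delta-\lambda)y$ lies in $S$ and $\ell(w')=0$. In this case \eqref{eq:super} gives
\[
\psi(x')\ge\lambda\psi(y)\ge t(x')\psi(y)\ge\varepsilon t(x').
\]

It follows that $\bigcap_{g\in\Isom(M)}gA$ is a proper closed convex invariant subset of $M$ which contains $x$. This contradicts minimality. Hence $\psi=0$.
\end{proof}

For $p\in M$ put $t_p=\ip{\cdot}{p}^+$, and let $\Omega_p$ be the open ball of radius $\pi/2$ about $p$. We call $p$ a \emph{pole} if $t_p$ is a ramp on $M$.

\begin{lem}
\label{lem:pole}
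Every ramp on $M$ is a positive multiple of $t_p$ for some pole $p$.
\end{lem}

\begin{proof}
Let $t$ be a ramp, scaled so that $\sup_Mt=1$. Then $t(z)\le|z|$ on $K(M)$. Choose $p_k\in\Omega_t$ with $t(p_k)\to1$. Since
\[
|p_k+p_l|\ge t(p_k+p_l)=t(p_k)+t(p_l)\longrightarrow2,
\]
the sequence $(p_k)$ is Cauchy. Let $p\in M$ be its limit. For $x\in\Omega_t$ and $s>0$ we have $t(p_k)+st(x)\le|p_k+sx|$, and therefore
\[
(1+st(x))^2\le1+2s\ip{x}{p}+s^2 .
\]
Letting $s\to0$ gives $t(x)\le\ip{x}{p}$. So Lemma~\ref{lem:key} applies to $\varphi=\ip{\cdot}{p}$. Evaluating at the points $p_k$, we conclude that $t=\ip{\cdot}{p}$ on $\Omega_t$.

Now suppose that $t(x)=0$. Choose $y\in\Omega_t$, and let $e$ be the first zero of $t$ on the straight segment from $y$ to $x$ in $S(y,x)$. By continuity $\ip{e}{p}=0$. Since $\ip{\cdot}{p}$ is concave and is positive at $y$, we get $\ip{x}{p}\le0$. Thus $t=t_p$.
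\end{proof}

\begin{lem}
\label{lem:separated}
Let $p$ be a pole of $M$.
\begin{enumerate}
\item If $x\in M$ and $0<d(p,x)<\pi/2$, then $x\in[p,e]$ for some $e\in M$ with $d(p,e)=\pi/2$. \label{sep-i}
\item Every pole $q\ne p$ satisfies $d(p,q)\ge\pi/2$. \label{sep-ii}
\end{enumerate}
\end{lem}

\begin{proof}
\ref{sep-i} Write $t=t_p$, and let $D\subseteq K(M)$ be the cone over the closure of $\Omega_p$. Then $D$ is closed and convex. By continuity, $t=\ip{\cdot}{p}$ on $D$, and $t$ is affine along the geodesics of $D$. For $z\in D$ define
\[
h(z)=\inf_{w\in D}\big(2t(w)+\rho(z,w)\big).
\]
The function $h$ is homogeneous and $1$-Lipschitz, and it is convex because the metric of a CAT(0) space is convex. Since $t$ is $1$-Lipschitz and non-negative, we have $h\ge t$. Taking $w=z$ gives $h\le2t$, and taking $w=0$ gives $h(p)=1$. So $2t-h$ is continuous, concave and non-negative on $\Omega_p$, and it takes the value $1$ at $p$. By Lemma~\ref{lem:key}, $h=t$ on $\Omega_p$.

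Hence there are $w_k\in D$ with $2t(w_k)+\rho(x,w_k)\to t(x)$. As $\rho(x,w_k)\ge t(x)-t(w_k)$, we must have $t(w_k)\to0$ and $\rho(x,w_k)\to t(x)$. The midpoint $m_{kl}$ of $w_k$ and $w_l$ satisfies
\[
\rho(x,m_{kl})\ge t(x)-\tfrac12\big(t(w_k)+t(w_l)\big),
\]
so the CAT(0) inequality
\[
\tfrac14\rho(w_k,w_l)^2\le\tfrac12\rho(x,w_k)^2+\tfrac12\rho(x,w_l)^2-\rho(x,m_{kl})^2
\]
shows that $(w_k)$ is Cauchy. Its limit $w\in D$ satisfies $\ip{w}{p}=0$ and $\rho(x,w)=\cos\theta$, where $\theta=d(p,x)$. Since $\cos\theta<1$, we have $w\ne0$. Put $e=w/|w|$, so that $d(p,e)=\pi/2$. In the sector $S(x,e)$, the unit vector $x$ lies within distance $\cos\theta<1$ of the ray through $e$. Therefore $d(x,e)\le\pi/2-\theta$, and so $x\in[p,e]$.

\ref{sep-ii} Suppose that $0<d(p,q)<\pi/2$. By \ref{sep-i}, $q$ is an interior point of a geodesic $[p,e]$ of length $\pi/2$. Applying \ref{sep-i} to the pole $q$, we can prolong both $[q,p]$ and $[q,e]$ to geodesics of length $\pi/2$. Their union is a local geodesic of length $\pi$, hence a geodesic. This contradicts the bound on the diameter of $M$.
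\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Let $N$ be the set of poles of $M$. It is invariant under $\Isom(M)$, and it is non-empty by Lemma~\ref{lem:pole}. For $J\subseteq N$, consider the closed convex set
\[
M_J=\{x\in M\mid t_q(x)=0\text{ for all }q\in N\setminus J\}.
\]
The set $M_\varnothing$ is invariant and contains no pole, so it is empty by minimality. Together with Lemma~\ref{lem:separated}\ref{sep-ii}, this gives
\begin{equation}
\label{eq:kkm}
J\subseteq M_J\subseteq\bigcup_{p\in J}\Omega_p .
\end{equation}

Let $p_1,\dots,p_k$ be distinct poles, and let $\Delta$ be the standard simplex in $\RR^k$. For $\lambda\in\Delta$, the vector
\[
\big(\cdots\big((\lambda_1p_1+\lambda_2p_2)+\lambda_3p_3\big)+\cdots\big)+\lambda_kp_k
\]
is non-zero, because $M$ has diameter less than $\pi$. Dividing it by its norm defines a continuous map $\sigma\colon\Delta\to M$. The cone over a convex subset of $M$ is closed under $+$. So by \eqref{eq:kkm}, for each $I\subseteq\{1,\dots,k\}$ the face of $\Delta$ spanned by $I$ is covered by the closed sets $\sigma^{-1}(\overline{\Omega}_{p_i})$ with $i\in I$. By the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}, $k$ closed subsets of $\Delta$ with this covering property have a common point. Hence $\overline{\Omega}_{p_1}\cap\dots\cap\overline{\Omega}_{p_k}\ne\varnothing$.

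Lemma~\ref{lem:filtering} now shows that $\bigcap_{p\in N}\overline{\Omega}_p$ is non-empty. This set is closed, convex and invariant, so it equals $M$. Thus for every pole $p$, the set $\Omega_p$ is dense and $\ip{\cdot}{p}\ge0$ on $M$.

Finally, let $p$ and $q$ be poles. By Lemma~\ref{lem:key}, there is a constant $\alpha\geq 0$ with $\ip{\cdot}{q}=\alpha\ip{\cdot}{p}$ on $\Omega_p$, and hence on $M$. Evaluating at $q$ gives $\ip{q}{p}>0$, so $p=q$ by Lemma~\ref{lem:separated}\ref{sep-ii}. So $N$ is a single point, and $M=N$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramps}]
By Lemma~\ref{lem:filtering} and Zorn's lemma, the family of non-empty closed convex $\Isom(C)$-invariant subsets of $C$ has a minimal member $M$. Then $M$ is a minimal finite-dimensional CAT(1) space of diameter less than $\pi$. By hypothesis $M$ meets the support of a ramp on $C$, and this ramp restricts to a ramp on $M$. By Proposition~\ref{prop:minimal}, $M$ is a point, which is a centre of $C$.
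\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $C$ is a finite-dimensional CAT(1) space. Restricting the ramps of Lemma~\ref{lem:cover} to $C$, we see that $C$ is covered by supports of ramps. Now apply Theorem~\ref{thm:ramps}.
\end{proof}

\section{The case of convex subspaces and cones}
\label{sec:special}

We now deduce the two corollaries, and then discuss the hypotheses.

\begin{proof}[Proof of Corollary~\ref{cor:infinity}]
Clearly (i) implies (ii). Conversely, let $C$ be the closure in $\partial Y$ of a subset as in (ii). Then $C$ is a $\Gamma$-invariant complete geodesic space of diameter less than $\pi$. The inclusion of $\partial Y$ in $\partial X$ preserves the angular metric, and the angular and Tits metrics agree whenever either is less than $\pi$ \cite[Ch.~II.9]{BH}. So $C$ embeds isometrically in $\partial X$, with closed convex image. By Theorem~\ref{thm:main}, $C$ has a centre, and $\Gamma$ fixes it.
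\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orthant}]
Let $Z$ be the flag complex with its all-right metric, and let $C=K\cap Z$. Then $C$ is non-empty, compact and convex. The rays through two points of $C$ at distance at least $\pi$ would form a geodesic line in $K$. So there are no such points, and by compactness $C$ has diameter less than $\pi$. An isometry of $K$ fixing $0$ restricts to an isometry of $C$. Hence it fixes the ray through a centre of $C$, and a centre exists by Theorem~\ref{thm:main}\ref{main-iii}.
\end{proof}

\begin{exmp}
\label{ex:sharp}
The unit circle has diameter $\pi$ and no centre. It is the Tits boundary of the square tiling of the plane, which is both a cube complex and a Davis complex, and it is also an all-right $4$-cycle. So the strict bound on the diameter is needed in each part of Theorem~\ref{thm:main}.

The set of unit vectors in $\ell^2(\mathbb N)$ with non-negative coordinates is a CAT(1) space of diameter $\pi/2$. It has no centre, as one sees by permuting the coordinates, cf.~\cite{FNS}, \cite{BL}. The coordinate functions are ramps whose supports cover it. So Theorem~\ref{thm:ramps} fails in infinite dimension.
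\end{exmp}

\appendix

\section{Extended example: a simplex with whiskers}
\label{sec:appendix}

We finish with a family of convex sets to which Theorem~\ref{thm:main} applies and Theorem~\ref{thm:BL} does not.

Let $m\ge3$. Let $Z$ be the flag complex obtained from a simplex $\tau$ with vertices $v_1,\dots,v_m$ by attaching a new edge at each $v_i$, and give $Z$ the all-right metric. The cone $K(Z)$ consists of an $m$-dimensional orthant with a quadrant glued to each coordinate axis. Subdividing into unit cubes makes $K(Z)$ a CAT(0) cube complex with Tits boundary $Z$. So $Z$ belongs to classes \ref{main-i} and \ref{main-iii} of Theorem~\ref{thm:main}.

Fix $0<a<\pi/4$. Let $u_i$ be the point at distance $a$ from $v_i$ on the new edge at $v_i$, and put
\[
C=\tau\cup[v_1,u_1]\cup\dots\cup[v_m,u_m].
\]

\begin{prop}
The set $C$ is closed and convex in $Z$. It has diameter $\pi/2+2a<\pi$ and radius $\arccos(1/\sqrt m)+a$.
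\end{prop}

\begin{proof}
A path which leaves the new edge at $v_i$ passes through $v_i$. This gives convexity and the value of the diameter. Identify $\tau$ with the set of unit vectors in $\RR^m$ with non-negative coordinates. For $x\in\tau$ we have $d(x,u_i)=\arccos(x_i)+a$, and $x_i\le1/\sqrt m$ for some $i$. For $x\in[v_i,u_i]$ and $j\ne i$ we have $d(x,u_j)\ge\pi/2+a$. So the radius is at least $\arccos(1/\sqrt m)+a$, and the barycentre of $\tau$ attains this value.
\end{proof}

Thus the radius of $C$ exceeds $\pi/2$ when $\arcsin(1/\sqrt m)<a<\pi/4$, and it tends to $3\pi/4$ as $m\to\infty$ and $a\to\pi/4$.

In this range one cannot find a centre by maximizing a concave function, as in Kempf's construction \cite{kempf}, because $C$ carries no non-zero continuous concave function $\varphi\ge0$. Indeed, suppose that such a function attains its maximum $1$ at $p$. Then $1+s\varphi(x)\le\varphi(p+sx)\le|p+sx|$ for all $x\in C$ and $s>0$. As in the proof of Lemma~\ref{lem:pole}, this gives $\ip{x}{p}\ge\varphi(x)\ge0$ for all $x \in C$, so $C$ would have radius at most $\pi/2$. By contrast, the $m$ functions $\ip{\cdot}{v_i}^+$ are ramps whose supports cover $C$.

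\end{document}
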